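\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Schauder estimates without ellipticity]{Schauder estimates without ellipticity for non-local Feller generators}
\author{Claude}
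\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Schauder estimates for L\'evy-type operators which diffuse and jump along the flows of smooth vector fields, with H\"older continuous symmetric intensities. We impose no ellipticity or bracket condition on the vector fields, and no lower bound or scaling condition on the L\'evy measure. The order may vary with the position and the direction. For H\"older continuous data, the second differences of the solution are H\"older continuous, with an arbitrarily small loss in the exponent, and absolutely integrable against the jump kernel. It follows that the martingale problem is well-posed and that the test functions form a core. We also characterize the H\"older regularity of the Favard space and obtain estimates of variable order for stable-like operators of H\"ormander type. The proof uses no heat kernel estimates. It rests on a new inequality for random walks on nilpotent groups.
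\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $A$ be the generator of a Feller process in $\R^d$ with semigroup $(P_t)_{t\ge0}$. For a test function $f$, the number $Af(x)$ is a signed sum of a drift term, of second derivatives, and of the increments of $f$ along the jumps of the process. A Schauder estimate for the Poisson equation $Af=g$ says that these terms cannot cancel in an essential way: if $g$ is H\"older continuous, then so is each of them. K\"uhn \cite{kuehn} deduced estimates of this kind, as well as the H\"older regularity of all functions in the domain of $A$, from smoothing properties such as
\begin{equation}\label{smoothing}
\|P_tu\|_{C_b^\kappa}\le Ct^{-b}\|u\|_\infty,\qquad t\in(0,1),
\end{equation}
with $b<1$. She verified them for the fractional Laplacian of variable order by means of a parametrix. For degenerate generators, \eqref{smoothing} is usually false or out of reach. This raises three questions.
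\begin{itemize}
\item Does a Schauder estimate require any smoothing?
\item Does a degenerate L\'evy-type operator with H\"older continuous intensities determine a unique process?
\item For which of these operators are the functions in the domain H\"older continuous, and of which order?
\end{itemize}
Our guiding example is
\begin{equation}\label{model}
\begin{aligned}
Af(x)=X_0f(x)&+\sum_{i,j=1}^{m'}Q_{ij}(x)X_iX_jf(x)\\
&+\int_{0<|y|\le1}\big(f(e^{y\cdot X}x)+f(e^{-y\cdot X}x)-2f(x)\big)\,a(x,y)\,\Pi(dy).
\end{aligned}
\end{equation}
Here $X_0,\dots,X_m$ are vector fields of class $C_b^\infty$, $0\le m'\le m$, and $e^{y\cdot X}$ is the time-one map of $\sum_{i=1}^my_iX_i$. The measure $\Pi$ is a L\'evy measure on $\R^m$. The symmetric matrix $Q$ and the function $a$ are bounded above and below, and H\"older continuous in $x$. We show that, for \emph{every} choice of the vector fields and of $\Pi$, the martingale problem for $A$ is well-posed and
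\[
\sup_{x}\int\big\|f\circ e^{y\cdot X}+f\circ e^{-y\cdot X}-2f\big\|_{C^{\gamma-\eps}(B(x,1))}\,\Pi(dy)\le C_\eps\big(\|Af\|_{C_b^\gamma}+\|f\|_{C_b^\gamma}\big).
\]
The drift and the diffusion terms obey the same bound. The vector fields need not commute, they may change rank, and they may vanish to infinite order. The constant depends on $\Pi$ only through an upper bound for $\int|y|^2\,\Pi(dy)$. Our results also cover infinitely many vector fields, variable order, and non-symmetric jumps, provided that the odd part of the intensity does not depend on $x$.

Earlier work falls into two groups. The first deals with non-degenerate kernels. Uniqueness for variable order goes back to Bass \cite{bass88}. Schauder estimates are known for stable-like kernels \cite{bass09} and for singular kernels of a fixed order \cite{ros-serra,hww,fr-ro,li-zhao}. Well-posedness and $L_p$-estimates have been obtained under stable-like or weak scaling conditions, see \cite{gs,kks,dong-ryu,ckp} and the references given there. The second group deals with degenerate operators under a bracket condition. For diffusions, this is the theory of H\"ormander \cite{hoermander} and Rothschild \& Stein \cite{rs}; H\"older coefficients are treated in \cite{bz,chm}. For jump processes, there are Schauder estimates and uniqueness results for kinetic operators and Kolmogorov chains with noise of stable type \cite{hwz,marino,mm}, and a hypoellipticity theorem \cite{hpz}. Within their scope, many of these results are finer than ours: they lose nothing in the exponent, use intrinsic norms, or admit a rough drift. To our knowledge, no general theory has been available which dispenses with the scaling conditions and the bracket condition.

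The main difficulty is that an arbitrary L\'evy measure provides no dilations, while non-commuting vector fields rule out the Fourier transform. Following the lifting idea of Rothschild \& Stein, we pass to a nilpotent group, in our case a group of jets. There we prove that the generator of an arbitrary random walk almost controls the second differences along its steps, cf.\ Theorem~\ref{walk}. As a substitute for the missing geometry we use a length function built from the walk itself. Three known ideas enter the argument. These are the entropy bound for first differences \cite{ek10,bdky}, the principle that harmonic functions of polynomial growth on nilpotent groups are polynomials \cite{alex,mpty}, and the derivation of Schauder estimates from Liouville theorems \cite{simon,ros-serra}. We need a version of the second one which is uniform in the group and in the walk, and we prove it in Lemma~\ref{liouville}.

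The operators are introduced in Section~\ref{def}. Section~\ref{main} contains the main results. In Section~\ref{ex} we apply them to \eqref{model} and to stable-like operators along vector fields. Section~\ref{nil} is devoted to random walks and can be read independently. The main results are proved in Section~\ref{proofs}.

\section{Basic definitions and notation}\label{def}

\emph{Function spaces:} We write $B(x,r)$ for Euclidean balls and use the standard notation $C_c^\infty$, $C_b^n$, $C_b^\infty$ for spaces of functions on $\R^d$. The continuous functions vanishing at infinity form the space $C_\infty$. For $\gamma\in(0,1)$, the H\"older space $C_b^\gamma$ has the norm $\|u\|_\gamma=\|u\|_\infty+[u]_\gamma$. The corresponding norm on a ball $B$ is $\|u\|_{C^\gamma(B)}$, and $\|u\|_{C^0(B)}:=\sup_B|u|$. We fix a probability density $\varphi\in C_c^\infty(B(0,1))$ and put $\varphi_h:=h^{-d}\varphi(\cdot/h)$ and
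\[
S_ju:=\varphi_{2^{-j}}*u,\qquad \Delta_j:=S_{j+1}-S_j,\qquad j\ge0.
\]

\emph{Feller semigroups:} A Feller semigroup $(P_t)_{t\ge0}$ and its resolvent $R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$ act on bounded Borel functions through their kernels. The \emph{Favard space} $F_1$ is the Banach space of all bounded Borel functions $f$ with
\[
\|f\|_{F_1}:=\|f\|_\infty+\sup_{t\in(0,1)}t^{-1}\|P_tf-f\|_\infty<\infty.
\]
It contains the domain of the generator. For each $f\in F_1$ there is a bounded Borel function $A_ef$, the \emph{extended generator} applied to $f$, such that
\begin{equation}\label{favard}
f=R_\lambda(\lambda f-A_ef)\quad\text{for all }\lambda>0,\qquad \|f\|_{F_1}=\|f\|_\infty+\|A_ef\|_\infty,
\end{equation}
cf.\ \cite{af} and \cite[Theorem 2.1]{kuehn}.

\emph{L\'evy-type operators along vector fields:} Vector fields are identified with first-order differential operators. Let $(Z,\nu)$ be a finite measure space. With each $z\in Z$ we associate a vector field $V_z$, with flow $\Phi_z^t=e^{tV_z}$, and a jump size $s=s(z)\in[0,1]$. We set
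\[
T_z^\pm u:=\frac{u\circ\Phi_z^{\pm s}-u\mp sV_zu}{s^2},\qquad
\delta_zu:=\frac{u\circ\Phi_z^{s}+u\circ\Phi_z^{-s}-2u}{s^2}.
\]
The value $s=0$ stands for diffusion: in this case $T_z^\pm u:=\frac12V_z^2u$ and $\delta_zu:=V_z^2u$. For $u\in C_b^2$ we always have
\begin{equation}\label{taylor}
T_z^\pm u=\int_0^1(1-t)\,(V_z^2u)\circ\Phi_z^{\pm ts}\,dt,\qquad \delta_zu=T_z^+u+T_z^-u.
\end{equation}

\begin{defn}\label{admissible}
An operator
\begin{equation}\label{operator}
Au(x)=V_0u(x)+\int_Z\sum_\pm\big(k(x,z)\pm c(z)\big)T_z^\pm u(x)\,\nu(dz)
\end{equation}
with jointly measurable data is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} $\|V_0\|_{C_b^n}+\sup_z\|V_z\|_{C_b^n}<\infty$ for every $n\in\N$.
\item\label{A2} $0<k(x,z)\le1$ and $|c(z)|\le k(x,z)$ for all $x,z$.
\item\label{A3} There are $\beta\in(0,1)$ and $w:Z\to[1,\infty)$, with $\int w^p\,d\nu<\infty$ for every $p\in\N$, such that
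\[
|\log k(x,z)-\log k(y,z)|\le w(z)|x-y|^\beta,\qquad x,y\in\R^d,\ z\in Z.
\]
\end{enumerate}
\end{defn}

Thus $k$ and $c$ are the even and the odd part of the intensity, and $A=V_0+\int k\,\delta_z\,d\nu$ if $c=0$. Finiteness of $\nu$ is the usual integrability condition for the L\'evy measure $s^{-2}\nu$. An unbounded weight $w$ is what allows for variable order.

We measure regularity by
\begin{equation}\label{norm}
\M_\kappa(u):=\sup_{x_0\in\R^d}\int_Z\|k(\cdot,z)\,\delta_zu\|_{C^\kappa(B(x_0,1))}\,\nu(dz),\qquad\kappa\in[0,\beta].
\end{equation}
If $u$ is only continuous, $V_z^2u$ is understood as a distribution, and the integrand is infinite unless this distribution is a continuous function on the ball. By covering, balls of any other fixed radius give an equivalent quantity.

Constants $C$ depend only on $d$, $\beta$, upper bounds for the norms in \ref{A1} and the integrals in \ref{A3}, and the exponents in the statement at hand. We will often use that
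\begin{equation}\label{kholder}
|k(x,z)-k(y,z)|\le\big(k(x,z)\vee k(y,z)\big)\,w(z)|x-y|^\gamma,\qquad 0<\gamma\le\beta.
\end{equation}
In particular, $\M_\kappa(u)\le C\|u\|_{C_b^3}$. For $|t|\le1$ and $i\in\{0,1,2\}$, Gronwall's lemma gives
\begin{equation}\label{flow}
\begin{gathered}
\|\Phi_z^t-\id\|_{C_b^n}\le C_n|t|,\qquad\|\Phi_z^t-\id-tV_z\|_{C_b^n}\le C_nt^2,\\
|\partial_t^i(\Phi_z^tx-\Phi_z^ty)|\le C|x-y|,\qquad|x-y|\le C|\Phi_z^tx-\Phi_z^ty|.
\end{gathered}
\end{equation}

\section{Main results}\label{main}

In this section $A$ is an admissible operator; the proofs are given in Section~\ref{proofs}. The starting point is an inequality for smooth functions. Trivially, $\M_0(u)\le C\|u\|_{C_b^3}$. The next proposition replaces all but an arbitrarily small power of the right-hand side by $\|Au\|_\infty+\|u\|_\infty$.

\begin{prop}\label{key}
For every $\eps\in(0,1)$ there is a constant $C$ such that
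\[
\M_0(u)\le C\sigma^{-\eps}\big(\|Au\|_\infty+\|u\|_\infty+\sigma\|u\|_{C_b^3}\big)\qquad\text{for all }u\in C_b^3,\ \sigma\in(0,1].
\]
\end{prop}

For a function which oscillates at frequency $2^j$, the loss is a small power of $2^j$. Any positive amount of H\"older continuity of the data pays for it. This is the reason why our main theorem needs no smoothing.

\begin{thm}\label{schauder}
Let $A$ be admissible and let $0<\kappa<\gamma\le\beta$.
\begin{enumerate}
\item The closure of $(A,C_c^\infty)$ generates a conservative Feller semigroup, and the $(A,C_c^\infty)$-martingale problem is well-posed.
\item There are constants $C$ and $\lambda_0$ such that, for all $\lambda\ge\lambda_0$ and $g\in C_b^\gamma$, the function $f=R_\lambda g$ satisfies
\[
\lambda\|f\|_\gamma+\M_\kappa(f)\le C\|g\|_\gamma.
\]
If $c=0$, then also $\|V_0f\|_\kappa\le C\|g\|_\gamma$, and $V_0f+\int k(\cdot,z)\delta_zf\,\nu(dz)=\lambda f-g$ holds pointwise.
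\item If $f\in F_1$ and $f,A_ef\in C_b^\gamma$, then
\begin{equation}\label{schauder-eq}
\M_\kappa(f)\le C\big(\|A_ef\|_\gamma+\|f\|_\gamma\big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem-main}
\begin{enumerate}[wide]
\item One cannot take $\kappa=\gamma$ in \eqref{schauder-eq}, even for the truncated fractional Laplacian of order $\alpha<1-\gamma$ on $\R$. Let $f$ be compactly supported, smooth away from $0$, and equal to $|x|^{\alpha+\gamma}$ near $0$. Then $Af\in C_b^\gamma$. By scaling, the $C^\gamma$-norm of $f(\cdot+s)+f(\cdot-s)-2f$ is at least of order $s^\alpha$, and so $\M_\gamma(f)=\infty$. The example $A=0$ shows that H\"older continuity of $f$ does not follow from that of $A_ef$.
\item The odd part $c$ cannot be allowed to be a H\"older continuous function of $x$. Take $d=1$, $V_0=0$, a single point $z$ of mass one, $s=k=1$, $V_z=\partial_x$, and $c(x)=-\frac12\operatorname{sgn}(x)(|x|\wedge1)^\beta$. Until its first jump the process solves Peano's equation $\dot x=-2c(x)$, so uniqueness fails. Similarly, $k$ cannot be allowed to vanish, as is shown by Girsanov's example $(|x|\wedge1)^\beta\partial_x^2$, cf.\ \cite{girsanov}.
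\item Large jumps can be added. Let $Bu(x)=\int(u(y)-u(x))\,N(x,dy)$ for a bounded kernel $N$, and assume that $B$ is a bounded operator on $C_\infty$ and on $C_b^\gamma$. Then the generation result and the estimates carry over to $A+B$, whose resolvent is $R_\lambda\sum_{n\geq 0}(BR_\lambda)^n$ for large $\lambda$. The Favard space does not change, because the two semigroups differ by $O(t)$ in operator norm.
\item As no ellipticity is required, we may treat time or a parameter as an additional coordinate. In this way the theorem applies to $\partial_t+A$ with an intensity $k$ that is H\"older continuous in $(t,x)$.
\end{enumerate}
\end{rem}

We turn to the regularity of all functions in the Favard space. Here some non-degeneracy is unavoidable, and the next theorem identifies the condition that is needed.

\begin{thm}\label{domain}
Let $A$ be admissible and $\theta\in(0,1]$. The following statements are equivalent.
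\begin{enumerate}[label=\textup{(\alph*)}]
\item $F_1\subseteq C_b^{\theta'}$ for every $\theta'\in(0,\theta)$.
\item For every $\theta'\in(0,\theta)$ there is $C_{\theta'}<\infty$ such that
\[
\|v\|_{\theta'}\le C_{\theta'}\big(\M_0(v)+\|Av\|_\infty+\|v\|_\infty\big)\qquad\text{for all }v\in C_b^\infty.
\]
\end{enumerate}
If they hold, then for every $\eps\in(0,1)$ there is $C_\eps<\infty$ with the following property. For all $f\in F_1$ and $t\in(0,1)$ there exists $v\in C_b^\infty$ such that
\begin{equation}\label{split}
\|f-v\|_\infty\le t\|f\|_{F_1},\qquad\M_0(v)+\|Av\|_\infty\le C_\eps t^{-\eps}\|f\|_{F_1}.
\end{equation}
\end{thm}

\begin{rem}\label{monotone}
If $c=0$, then $\|Av-V_0v\|_\infty\le\M_0(v)$, and we may replace $\|Av\|_\infty$ by $\|V_0v\|_\infty$ in (b). Condition (b) then involves only the sizes of the individual terms of $Av$, and it is monotone in the kernel. Consequently, adding an admissible operator $\int k'\delta_z\,d\nu'$ never decreases the H\"older exponent $\theta$ of the Favard space, even if the added operator is degenerate and of higher order.
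\end{rem}

\section{Applications}\label{ex}

Throughout this section, $X_0,\dots,X_m$ are vector fields of class $C_b^\infty$ on $\R^d$, and $0<\kappa<\gamma\le\beta<1$. We call a measurable function $a(x,y)$ a \emph{H\"older intensity} if
\[
\Lambda^{-1}\le a\le\Lambda\quad\text{and}\quad|a(x,y)-a(x',y)|\le\Lambda|x-x'|^\beta
\]
for some $\Lambda\ge1$. We begin with the operator \eqref{model}. It describes a Marcus equation in which the characteristics of the driving noise depend on the current state.

\begin{cor}\label{marcus}
Let $A$ be given by \eqref{model}, where $\int|y|^2\,\Pi(dy)<\infty$, $a$ is a H\"older intensity, and $Q\in C_b^\beta$ is symmetric and uniformly positive definite. Then the $(A,C_c^\infty)$-martingale problem is well-posed, its solution is a Feller process, and $C_c^\infty$ is a core for the generator. For large $\lambda$ and $g\in C_b^\gamma$, the function $f=R_\lambda g$ satisfies
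\begin{multline*}
\|X_0f\|_\kappa+\sum_{i,j=1}^{m'}\|(X_iX_j+X_jX_i)f\|_\kappa\\
+\sup_x\int\big\|f\circ e^{y\cdot X}+f\circ e^{-y\cdot X}-2f\big\|_{C^\kappa(B(x,1))}\,\Pi(dy)\le C\|g\|_\gamma.
\end{multline*}
\end{cor}

\begin{proof}
We take $V_0=X_0$ and $c=0$. For the jump part, set $s(y)=|y|$, $V_y=|y|^{-1}y\cdot X$, $\nu(dy)=\Lambda|y|^2\,\Pi(dy)$ and $k=a/\Lambda$. For the diffusion part, we compute the covariance of a Gaussian vector in polar coordinates:
\[
Q=c_{m'}\int_{\mathbb S^{m'-1}}\xi\otimes\xi\;(\det Q)^{-1/2}(\xi\cdot Q^{-1}\xi)^{-1-m'/2}\,d\xi.
\]
Hence $\sum Q_{ij}X_iX_j=\int a'(x,\xi)(\xi\cdot X)^2\,d\xi$ for a H\"older intensity $a'$, and we add a copy of the sphere to $Z$, with $s=0$. Thus $A$ is admissible, with constant $w$. The functions $1/k(\cdot,z)$ are bounded in $C_b^\beta$, and $X_iX_j+X_jX_i$ is the integral of $(\xi\cdot X)^2$ against a bounded function of $\xi$. Theorem~\ref{schauder} gives the assertion.
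\end{proof}

Next we consider stable-like operators in which every vector field has its own variable order,
\begin{equation}\label{stable}
Af(x)=X_0f(x)+\sum_{i=1}^m\int_0^1\big(f(e^{sX_i}x)+f(e^{-sX_i}x)-2f(x)\big)\frac{a_i(x,s)}{s^{1+\alpha_i(x)}}\,ds.
\end{equation}
We write $D_{i,h}f:=f\circ e^{hX_i}-f$. The \emph{uniform H\"ormander condition} means that $\inf_x\inf_{|\xi|=1}\sum_I|X_I(x)\cdot\xi|^2>0$, where $X_I$ runs through $X_0,\dots,X_m$ and their iterated brackets up to some length $r$.

\begin{cor}\label{variable}
Let $a_i$ be H\"older intensities, and let $\alpha_i\in C_b^\beta$ take values in $[\alpha_L,\alpha_U]\subset(0,2)$. Then \eqref{stable} is admissible, and the following estimates hold for $x\in\R^d$, $h\in(0,1]$ and $1\le i\le m$.
\begin{enumerate}
\item If $f\in F_1$ and $f,A_ef\in C_b^\gamma$, then
\[
|D_{i,h}^3f(x)|\le Ch^{\alpha_i(x)+\kappa}\big(\|A_ef\|_\gamma+\|f\|_\gamma\big).
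\]
\item Under the uniform H\"ormander condition, every $f\in F_1$ is H\"older continuous, and for every $\eps>0$
\[
|D_{i,h}^2f(x)|\le C_\eps h^{\alpha_i(x)-\eps}\big(\|A_ef\|_\infty+\|f\|_\infty\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
On $Z=\{1,\dots,m\}\times(0,1)$ we take $\nu=\Lambda s^{1-\alpha_U}\,ds$ and $k=\Lambda^{-1}a_i(x,s)s^{\alpha_U-\alpha_i(x)}$. Then \ref{A3} holds with $w=C\log(e/s)$. We may assume $h\le1/3$. If $s\in[h/2,3h]$ and $|y-x|\le Ch$, then $s^{\alpha_i(y)}\le Ch^{\alpha_i(x)}$, and therefore
\[
h^{-1}s^2\,ds\le Ch^{\alpha_i(x)}k(y,z)\,\nu(dz),\qquad z=(i,s).
\]
Lemma~\ref{differences}(iii), applied to $U(t)=v(e^{(t+h)X_i}x)$, now yields
\begin{equation}\label{embedding}
|D_{i,h}^2v(x)|\le Ch^{\alpha_i(x)}\M_0(v).
\end{equation}
For the same range of $s$ and $|y-y'|\le Ch$, we have $|k(y,z)/k(y',z)-1|\le Ch^\kappa$. Hence
\[
k(y,z)|\delta_zf(y)-\delta_zf(y')|\le Ch^\kappa\|k(\cdot,z)\delta_zf\|_{C^\kappa(B(x,C))}.
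\]
Applying the lemma to $U(t)=D_{i,h}f(e^{(t+h)X_i}x)$, we get $|D_{i,h}^3f(x)|\le Ch^{\alpha_i(x)+\kappa}\M_\kappa(f)$. Together with \eqref{schauder-eq} this proves (i).

For (ii), let $v\in C_b^\infty$ satisfy $\M_0(v)+\|X_0v\|_\infty+\|v\|_\infty\le1$. By \eqref{embedding} and the equivalence of Zygmund and H\"older norms of order less than one, $v$ is uniformly $\alpha_L/2$-H\"older continuous along the flows of $X_0,\dots,X_m$. We use the quantitative form of Chow's theorem, cf.\ \cite[Section 4]{hoermander} and \cite{nsw}: two points at a small distance $\rho$ can be joined by at most $C$ arcs of the flows of $\pm X_0,\dots,\pm X_m$, each of duration at most $C\rho^{1/r}$. By Remark~\ref{monotone}, condition (b) of Theorem~\ref{domain} thus holds with $\theta=\alpha_L/(2r)$. It remains to combine \eqref{embedding} with \eqref{split} for $t=h^2$.
\end{proof}

\begin{rem}
The fractional Laplacian of variable order corresponds, up to large jumps, to $Z=(0,1)\times\mathbb S^{d-1}$ and constant vector fields. The identity behind Lemma~\ref{differences}(iii) also holds for vectors. The above argument therefore recovers the estimates of \cite[Theorem 4.1, Corollary 4.3]{kuehn} without a parametrix.
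\end{rem}

\section{Random walks on nilpotent groups}\label{nil}

Let $G$ be a group with identity $e$. For a finitely supported probability measure $\pi$ on $G$ and $g\in G$, we denote the left translate of $\pi$ by $g\pi$, and we set
\[
P_\pi u(x):=\sum_yu(xy)\pi(y),\qquad D_gu(x):=u(xg)-u(x).
\]
A \emph{length function} is a map $|\cdot|:G\to[0,\infty)$ with $|e|=0$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. The aim of this section is the following result, in which $\mu$ need not be symmetric or centred.

\begin{thm}\label{walk}
For $r\in\N$ and $\eps\in(0,\frac12)$ there is $C=C(r,\eps)$ with the following property. Let $G$ be nilpotent of class at most $r$, let $\mu$ be a finitely supported probability measure on $G$, and let $n\in\N$. Put $\Sigma:=\operatorname{supp}\mu\cup\{e\}$ and $\ell:=12\log_2(4n\,\#\Sigma^{2n})$. Then there is a function $\Theta:G\to[0,\infty)$ such that $\sum_g\Theta(g)\mu(g)\le\ell^Cn^{\eps-1}$ and
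\[
\|D_g^2u\|_\infty\le\Theta(g)\big(n\|P_\mu u-u\|_\infty+\|u\|_\infty\big)
\]
for all $g\in G$ and all bounded $u:G\to\R$.
\end{thm}

We first show that an almost harmonic function of subquadratic growth is almost a polynomial.

\begin{lem}\label{liouville}
Let $r\in\N$ and $a\in(1,2)$. There is $K\in\N$ such that for every $\omega>0$ the following holds for all sufficiently large $q\in\N$. Let $G$ be nilpotent of class at most $r$, with a length function, and let $\ell\ge2$. Let $\pi_t$, $1\le t\le\ell^q$, be finitely supported probability measures such that
\begin{equation}\label{diffusive}
\sum_y|y|^2\pi_t(y)\le\ell^2t^2,\qquad\|h\pi_t-\pi_t\|_{\ell^1}\le\frac{2|h|}t\quad\text{for all }h\in G.
\end{equation}
If $v:G\to\R$ satisfies $|v(y)|\le(1+|y|)^a$ for all $y$ and $\|P_{\pi_t}v-v\|_\infty\le\ell^{-q}$ for all $t$, then $|D_g^Kv(e)|\le\omega$ whenever $|g|\le1$.
\end{lem}

\begin{proof}
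Put $b_0:=a$ and $b_{i+1}:=\frac32b_i-1$. Since $2-b_i=(3/2)^i(2-a)$, there is a first index $m$ with $b_m<0$. We take $K:=m^r$. The hypotheses become stronger as $q$ grows. If the assertion fails for some $\omega$, there is therefore a counterexample $G_q,\ell_q,\pi_{q,t},v_q^0,g_q^0$ for every $q$.

We work with sequences indexed by $q$ and suppress the index. Inequalities between sequences are meant for all large $q$. A real sequence $x$ is \emph{moderate} if $|x|\le\ell^C$ for some $C$, and \emph{negligible} if $|x|\le\ell^{-C}$ for every $C$. The sequences $g\in\prod_qG_q$ of moderate length form a nilpotent group $\bG$, with lower central series $\bG=\bG_1\supseteq\dots\supseteq\bG_{r+1}=\{e\}$.

Let $\mathcal H$ be the vector space of all sequences of functions $v_q:G_q\to\R$ such that
\[
\sup_y\frac{|v(y)|}{(1+|y|)^a}\ \text{ is moderate}\qquad\text{and}\qquad\sup_t\|P_{\pi_t}v-v\|_\infty\ \text{ is negligible}.
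\]
Then $v^0\in\mathcal H$. We call $v\in\mathcal H$ \emph{null} if $v(y)$ is negligible for every $y\in\bG$. For $g\in\bG$, the operator $\nabla_gv(y):=v(gy)-v(y)$ commutes with $P_{\pi_t}$. It preserves $\mathcal H$ and the subspace of null elements.

We say that $v\in\mathcal H$ has \emph{order} $b\in[0,a]$ if there is $C$ such that $|v(y)|\le\ell^C(1+|y|)^b$ for every $y\in\bG$. For each fixed $C'$, this bound then holds uniformly in $|y|\le\ell^{C'}$ for large $q$. Indeed, otherwise the violating points would form an element of $\bG$. Every $v\in\mathcal H$ has order $a$.

\step{Step 1:} If $v$ has order $b$ and $h\in\bG$, then there is $C_1$ such that
\begin{equation}\label{gradient}
|v(yh)-v(y)|\le\ell^{C_1}t^{3b/2-1}
\end{equation}
for every $y\in\bG$ and every moderate $t\ge1+|y|+|h|$.

\emph{Indeed:} We have $t\le\ell^q$ for large $q$. Up to a negligible error,
\[
v(yh)-v(y)=\sum_zv(yz)\,(h\pi_t-\pi_t)(z).
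\]
By \eqref{diffusive}, the measure $|h\pi_t-\pi_t|$ has mass at most $2|h|/t$ and second moment at most $5\ell^2t^2$. We split the sum into three parts, with $C$ depending only on $v$.
\begin{itemize}
\item For $|z|\le t^{3/2}$ we have $1+|yz|\le2t^{3/2}$. These terms contribute at most $8\ell^C|h|\,t^{3b/2-1}$.
\item For $t^{3/2}<|z|\le\ell^{C'}$ we have $1+|yz|\le2|z|$. These terms contribute at most $20\ell^{C+2}t^2\,t^{3(b-2)/2}=20\ell^{C+2}t^{3b/2-1}$.
\item For $|z|>\ell^{C'}$ we use the global bound with exponent $a$. These terms contribute at most $20\ell^{C+2}t^2\ell^{-C'(2-a)}$, which is less than $1/t$ if $C'$ is large.
\end{itemize}
The negligible error is also less than $1/t$, and \eqref{gradient} follows.

\step{Step 2:} Let $\V$ be the quotient of $\mathcal H$ by the null elements, and let
\[
\V_j:=\{v\in\V;\ \nabla_hv=0\text{ for all }h\in\bG_{j+1}\},\qquad0\le j\le r.
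\]
If $j\ge1$ and $h_1,\dots,h_m\in\bG_j$, then $\nabla_{h_1}\cdots\nabla_{h_m}=0$ on $\V_j$.

\emph{Indeed:} As $\bG_{j+1}$ is normal, every $\nabla_g$ maps $\V_j$ into itself. Let $v$ represent an element of $\V_j$, and let $h\in\bG_j$ and $y\in\bG$. We have $hy=h'yh$ with $h'=hyh^{-1}y^{-1}\in\bG_{j+1}$. Hence $\nabla_hv(y)=v(yh)-v(y)$ up to a negligible error. Suppose that $v$ has order $b_i$. If $i<m-1$, then \eqref{gradient} with $t=(1+|y|)(1+|h|)$ shows that $\nabla_hv$ has order $b_{i+1}$. If $i=m-1$, the exponent in \eqref{gradient} is negative. Taking for $t$ arbitrarily large powers of $\ell$, we see that $\nabla_hv$ is null.

\step{Step 3:} For $g\in\bG$ and $0\le j\le r$, we have $\nabla_g^{m^j}=0$ on $\V_j$.

\emph{Indeed:} This is clear for $j=0$. Assume that it holds for $j-1$. Let $\V_j^p$ consist of those $v\in\V_j$ which are annihilated by every product of $p$ operators $\nabla_h$, $h\in\bG_j$. Thus $\V_j^0=\{0\}$, and $\V_j^m=\V_j$ by Step~2. If $v\in\V_j^p$ and $h_1,\dots,h_{p-1}\in\bG_j$, then $\nabla_{h_1}\cdots\nabla_{h_{p-1}}v$ lies in $\V_{j-1}$, and so it is annihilated by $\nabla_g^{m^{j-1}}$. On $\V_j$, the operators $\nabla_{h_i}$ commute with $\nabla_g$, because $[\bG,\bG_j]=\bG_{j+1}$. Therefore $\nabla_g^{m^{j-1}}$ maps $\V_j^p$ into $\V_j^{p-1}$. We apply this $m$ times.

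\smallskip
Since $\V_r=\V$, the sequence $D_{g^0}^Kv^0(e)=\nabla_{g^0}^Kv^0(e)$ is negligible. As $\ell\ge2$, its modulus is eventually less than $\omega$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{walk}]
\textbf{Step 1:} Construction of a length function.

For $1\le m\le n$ let $\bar\mu_m:=\frac1m\sum_{j=0}^{m-1}\mu^{*j}$. Let $1\le i\le m$ and $p:=i/m$. There are probability measures $\pi,\pi',\pi''$ on $\Sigma^{2n}$ such that
\[
\bar\mu_m=(1-p)\pi+p\pi',\qquad\mu^{*i}*\bar\mu_m=(1-p)\pi+p\pi''.
\]
The Shannon entropy $H$ of such a mixture is at least the weighted mean of the two entropies, and it exceeds this mean by at most $p(1+\log(1/p))$. Hence
\[
H(\mu^{*i}*\bar\mu_m)-H(\bar\mu_m)\le p\big(1+\log n+\log\#\Sigma^{2n}\big)\le p\ell/12.
\]
The left-hand side is the $\mu^{*i}(dg)$-average of the relative entropy of $g\bar\mu_m$ with respect to $\mu^{*i}*\bar\mu_m$. From Pinsker's inequality, $\|\mu^{*i}*\bar\mu_m-\bar\mu_m\|_{\ell^1}\le2p$ and $\ell\ge24$, we obtain
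\[
\sum_g\|g\bar\mu_m-\bar\mu_m\|_{\ell^1}^2\,\mu^{*i}(g)\le\frac{p\ell}3+8p^2\le\frac{\ell i}m.
\]
The final bound is trivial for $i=0$ and for $i>m$. Define
\[
|g|:=\max\big\{\sqrt m\,\|g\bar\mu_m-\bar\mu_m\|_{\ell^1};\ m\in\{1,2,4,\dots\},\ m\le n\big\}.
\]
This is a length function, and $|g|\ge2$ for $g\ne e$. The maximum has at most $\ell$ terms, and so
\begin{equation}\label{moment}
\sum_g|g|^2\mu^{*i}(g)\le\ell^2i,\qquad i\ge0.
\end{equation}

\step{Step 2:} Reduction to differences of high order.

Let $a:=2-2\eps$, and let $K$ be as in Lemma~\ref{liouville}. Fix a bounded function $u$ and put
\[
F:=n\|P_\mu u-u\|_\infty+\|u\|_\infty,\qquad Q_p:=\sup_{g\ne e}|g|^{-a}\|D_g^pu\|_\infty<\infty.
\]
We use Marchaud's argument. With $T:=1+D_g$ we have $D_{g^2}^p-2^pD_g^p=((T+1)^p-2^p)D_g^p$. The polynomial $((T+1)^p-2^p)/(T-1)$ has non-negative coefficients with sum $p2^{p-1}$. As $|g^2|\le2|g|$, it follows that $Q_p\le2^{a-p}Q_p+\frac p2Q_{p+1}$. Since $a<2$, we get
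\begin{equation}\label{marchaud}
Q_2\le C_0Q_{K+2},\qquad C_0=C_0(a,K).
\end{equation}

\step{Step 3:} Let $\omega:=1/(8C_0)$, and let $q$ be as in Lemma~\ref{liouville}, with $2^{K-q}\le\omega$. Then $Q_2\le\ell^{3q}n^{-a/2}F$.

\emph{Indeed:} Suppose that $Q_2>\ell^{3q}n^{-a/2}F$. Fix $g\ne e$ and put $R:=|g|$. We claim that
\begin{equation}\label{improve}
\|D_g^{K+2}u\|_\infty\le4\omega Q_2R^a.
\end{equation}
If $R>\ell^{-q}\sqrt n$, this follows from $\|D_g^{K+2}u\|_\infty\le2^{K+2}F\le2^{K+2}\ell^{-q}Q_2R^a$.

If $R\le\ell^{-q}\sqrt n$, we apply Lemma~\ref{liouville} with the length function $|\cdot|/R$. For $1\le t\le\ell^q$ let $\pi_t:=\bar\mu_m$, where $m\le n$ is the power of two in $(t^2R^2/2,t^2R^2]$. Then \eqref{diffusive} holds by Step~1. For fixed $x\in G$ consider
\[
v(y):=\frac{u(xg^2y)-2u(xgy)+u(xy)}{4Q_2R^a}=\frac{D_{y^{-1}gy}^2u(xy)}{4Q_2R^a}.
\]
The second expression gives $|v(y)|\le\frac14(1+2|y|/R)^a\le(1+|y|/R)^a$. The first one gives
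\[
\|P_{\pi_t}v-v\|_\infty\le m\|P_\mu v-v\|_\infty\le\frac{\ell^{2q}R^{2-a}F}{nQ_2}\le\frac{\ell^{2q}n^{-a/2}F}{Q_2}\le\ell^{-q}.
\]
Since $4Q_2R^aD_g^Kv(e)=D_g^{K+2}u(x)$, the lemma yields \eqref{improve}. By \eqref{marchaud} and \eqref{improve} we have $Q_2\le Q_2/2$, which is impossible because $0<Q_2<\infty$.

\smallskip
We may therefore take $\Theta(g):=\ell^{3q}(|g|^2/n)^{1-\eps}$. By \eqref{moment} and Jensen's inequality, $\sum_g\Theta(g)\mu(g)\le\ell^{3q+2}n^{\eps-1}$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Approximation by bounded generators}

\begin{lem}\label{bounded}
For $\sigma\in(0,1]$ there is an operator $A^\sigma$ which is admissible with bounds independent of $\sigma$, and whose data, marked by $\sigma$ where necessary, have the following properties.
\begin{enumerate}
\item $s^\sigma\ge\sigma^2$, $\int(s^\sigma)^{-2}\,d\nu^\sigma\le C\sigma^{-3}$, and
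\begin{gather}
\int\frac{2c(z)}{s^\sigma(z)}V_z\,\nu^\sigma(dz)=V_0,\label{mean}\\
A^\sigma u(x)=\int\sum_\pm\frac{k(x,z)\pm c(z)}{s^\sigma(z)^2}\big(u(\Phi_z^{\pm s^\sigma(z)}x)-u(x)\big)\,\nu^\sigma(dz).\label{pure}
\end{gather}
\item $\|Au-A^\sigma u\|_\infty+\sup_{z\in Z}\|\delta_zu-\delta_z^\sigma u\|_\infty\le C\sigma\|u\|_{C_b^3}$ for all $u\in C_b^3$.
\end{enumerate}
\end{lem}

\begin{proof}
On $Z$ we replace $s$ by $s^\sigma:=s\vee\sigma$ and keep all other data. We add one point $*$ of mass $\sigma$, with $s^\sigma(*)=\sigma^2$, $k=c=\frac12$, $w=1$ and
\[
V_*:=\sigma\Big(V_0-\int_Z\frac{2c(z)}{s^\sigma(z)}V_z\,\nu(dz)\Big).
\]
The norms $\|V_*\|_{C_b^n}$ are bounded uniformly in $\sigma$, and \eqref{mean} holds. By \eqref{mean}, the first-order terms in \eqref{operator} cancel, which gives \eqref{pure}. Part (ii) follows from \eqref{taylor}.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

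We begin with frozen intensities.

\begin{lem}\label{frozen}
Assume that $k=k(z)$ does not depend on $x$, and let $\eta,\eps\in(0,\frac12)$. If $\sigma\le1/C$ and $\rho:=\sigma^\eta$, then for all $u\in C_b^3$ and $x_0\in\R^d$
\[
\int_Zk(z)\sup_{B(x_0,\rho)}|\delta_zu|\,\nu(dz)\le\sigma^{-\eps}E,\qquad E:=\sup_{B(x_0,\sqrt\rho)}|Au|+\rho^{-5}\|u\|_\infty+\sigma\|u\|_{C_b^3}.
\]
\end{lem}

\begin{proof}
It suffices to bound the integral by $C|\log\sigma|^C\sigma^{-\eps/2}E$ for small $\sigma$. We may assume that $x_0=0$. By Lemma~\ref{bounded}(ii) we may replace $A$ by $A^\sigma$, and we drop the superscript. The set $\{s>\rho^2\}$ contributes at most $C\rho^{-4}\|u\|_\infty$ to the integral in question and to \eqref{pure}. We index the remaining jumps by $\zeta=(z,\pm)$ and put
\[
\Psi_\zeta:=\Phi_z^{\pm s},\qquad J(d\zeta):=\mathbf 1_{\{s\le\rho^2\}}(k\pm c)s^{-2}\,\nu(dz).
\]
The measure $J$ has mass at most $C\sigma^{-3}$, it satisfies $\int s^2\,dJ\le C$, and
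\begin{equation}\label{small}
\Big|\int(u\circ\Psi_\zeta-u)\,J(d\zeta)\Big|\le CE\quad\text{on }B(0,\sqrt\rho).
\end{equation}

\step{Step 1:} A random walk on jets.

Let $N:=\lceil5/\eta\rceil$ and $M:=\lceil\rho^{-N}\rceil$, so that $M^{-1}\le\rho^N\le\sigma^5$. We use the group $G$ of $N$-jets and the notation from Appendix~\ref{jets}. Let $p_\zeta$ be the Taylor polynomial of order $N$ of $\rho^{-1}(\Psi_\zeta-\id)$ at $0$, with its coefficients rounded towards zero to $M^{-1}\mathbb Z$. By \eqref{flow} and \eqref{mean}, $\|\int(\Psi_\zeta-\id)\,dJ\|_{C_b^N}\le C\rho^{-2}$. Therefore
\begin{equation}\label{steps}
\|p_\zeta\|\le Cs/\rho\le C\rho,\qquad\Big\|\int p_\zeta\,dJ\Big\|\le C\rho^{-3},\qquad\int\|p_\zeta\|^2\,dJ\le C\rho^{-2}.
\end{equation}
Put $h_\zeta:=h_{p_\zeta}\in G$ and
\[
\tau:=\sigma^4,\qquad n:=\lfloor\rho^5/\tau\rfloor\in[1,\sigma^{-4}].
\]
Let $\mu$ be the image of $\tau J$ under $\zeta\mapsto h_\zeta$, completed to a probability measure by a mass at $e$. By Lemma~\ref{jet-lemma}, Theorem~\ref{walk} applies with $r=N$ and $\ell\le C|\log\sigma|$. Used with $\eps/8$ in place of $\eps$, it provides a function $\Theta$ such that
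\begin{equation}\label{theta}
n\tau\int\Theta(h_\zeta)\,J(d\zeta)\le C|\log\sigma|^C\sigma^{-\eps/2}.
\end{equation}

\step{Step 2:} Lifting.

Fix $x\in B(0,2\rho)$. Set $\tilde u(g):=u(g^\rho(x))$ and $\mathbb B:=\{g\in G;\ \|g\|\le1\}$. For $g\in\mathbb B$ we have $|g^\rho(x)|\le C\rho<\sqrt\rho$. Taylor's formula and Lemma~\ref{jet-lemma}(iii) give
\begin{equation}\label{action}
|(gh_\zeta)^\rho(x)-\Psi_\zeta(g^\rho(x))|\le C\rho^{N+1}\le\sigma^5,\qquad g\in\mathbb B.
\end{equation}
Note that $\sigma^5\|u\|_{C_b^1}\le\tau E$. By \eqref{small}, we thus have $|P_\mu\tilde u-\tilde u|\le C\tau E$ on $\mathbb B$. Since $\|u\|_\infty/n\le2\tau E$, the function $\psi:=(1+\frac1n)\tilde u-P_\mu\tilde u$ satisfies $|\psi|\le C\tau E$ on $\mathbb B$.

\step{Step 3:} Localization.

Let $\hat u$ be the bounded solution to $(1+\frac1n)\hat u-P_\mu\hat u=\psi\mathbf 1_{\mathbb B}$, given by a Neumann series. Then
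\begin{equation}\label{hat}
n\|P_\mu\hat u-\hat u\|_\infty+\|\hat u\|_\infty\le Cn\tau E.
\end{equation}
The difference $v:=\tilde u-\hat u$ satisfies $\|v\|_\infty\le CE$, and $P_\mu v=(1+\frac1n)v$ on $\mathbb B$. We compare it with $\phi(g):=\sum_\xi\cosh(\xi(g)/\rho)$, where $\xi(g)$ runs through the coefficients of $g$. By Lemma~\ref{jet-lemma}(ii), \eqref{steps} and Taylor's formula for the exponential function,
\[
P_\mu\phi\le(1+C\tau\rho^{-4})\phi\le(1+\tfrac1n)\phi\quad\text{on }\mathbb B.
\]
Outside $\mathbb B$ we have $\phi\ge\frac12e^{1/\rho}$. The function $v':=|v|-2e^{-1/\rho}\|v\|_\infty\phi$ is therefore bounded above, non-positive outside $\mathbb B$, and satisfies $(1+\frac1n)v'\le P_\mu v'$ on $\mathbb B$. Hence $v'\le0$. The elements $e,h_\zeta,h_\zeta^2$ have norm at most $C\rho$. At these three points we conclude that $|v|\le Ce^{-1/\rho}E\le\tau E$.

\step{Conclusion of the proof:} By \eqref{action}, $D_{h_\zeta}^2\tilde u(e)$ differs from $s^2\delta_zu(\Psi_\zeta x)$ by at most $C\tau E$. Applying Theorem~\ref{walk} to $\hat u$ and using Step~3, we find
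\[
s^2|\delta_zu(\Psi_\zeta x)|\le C\big(n\tau\Theta(h_\zeta)+\tau\big)E.
\]
The function $\Theta$ does not depend on $x$, and $\Psi_\zeta(B(0,2\rho))\supseteq B(0,\rho)$. We take the supremum over $x$ and integrate with respect to $J$. The left-hand side becomes $2\int_{\{s\le\rho^2\}}k\sup_{B(0,\rho)}|\delta_zu|\,d\nu$, and \eqref{theta} gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
As $\M_0(u)\le C\|u\|_{C_b^3}$, we may assume that $\sigma$ is small. Let $\eta:=\eps/(d+6)$, $\rho:=\sigma^\eta$ and
\[
m:=\sup_{x_0}\int_Zk(x_0,z)\sup_{B(x_0,\rho)}|\delta_zu|\,\nu(dz)<\infty,\qquad Z':=\{w\le\rho^{-\beta/4}\}.
\]
By Markov's inequality, $\nu(Z\setminus Z')\le C\sigma$. For $z\in Z'$ and $y\in B(x_0,\sqrt\rho)$, condition \ref{A3} gives
\begin{equation}\label{freeze}
|k(x_0,z)-k(y,z)|\le2\rho^{\beta/4}k(y,z).
\end{equation}
Let $L$ be the admissible operator obtained from $A$ by replacing $k$ with $k(x_0,\cdot)$. Since $c$ does not depend on $x$, we have for $y\in B(x_0,\sqrt\rho)$
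\[
|Lu(y)-Au(y)|=\Big|\int\big(k(x_0,z)-k(y,z)\big)\delta_zu(y)\,\nu(dz)\Big|\le2\rho^{\beta/4}m+C\sigma\|u\|_{C_b^3}.
\]
We apply Lemma~\ref{frozen} to $L$, with $\eta\beta/8$ in place of $\eps$, and obtain
\[
m\le\rho^{-\beta/8}\big(\|Au\|_\infty+2\rho^{\beta/4}m+\rho^{-5}\|u\|_\infty+C\sigma\|u\|_{C_b^3}\big).
\]
For small $\sigma$ this yields $m\le C\rho^{-6}(\|Au\|_\infty+\|u\|_\infty+\sigma\|u\|_{C_b^3})$. A unit ball is covered by $C\rho^{-d}$ balls of radius $\rho$. Using \eqref{freeze} once more, we get $\M_0(u)\le C\rho^{-d}m+C\sigma\|u\|_{C_b^3}$, and the assertion follows.
\end{proof}

\subsection{The a priori Schauder estimate}

In this subsection, $0<\kappa<\gamma\le\beta$ and $\kappa_1:=(\kappa+\gamma)/2$. Given $u$, we abbreviate $W_z:=k(\cdot,z)\delta_zu$. Since $k\le1$, Lemma~\ref{differences}(i) for $U(t)=u(\Phi_z^ty)$ gives
\begin{equation}\label{interpolation}
|W_z(y)|\le C\varsigma^\kappa\|W_z\|_{C^\kappa(B(y,C))}+16\varsigma^{-2}\|u\|_\infty,\qquad\varsigma\in(0,1].
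\end{equation}
In order to apply Proposition~\ref{key} to $\Delta_ju$, we need a commutator estimate of Friedrichs type.

\begin{lem}\label{commutator}
For all $u\in C_b^3$ and $j\ge0$,
\[
\|AS_ju-S_jAu\|_\infty+\sup_{x_0}\int_Z\sup_{B(x_0,1)}|k(\cdot,z)\delta_zS_ju-S_jW_z|\,\nu(dz)\le C2^{-j\kappa_1}\big(\M_\kappa(u)+\|u\|_\gamma\big).
\]
\end{lem}

\begin{proof}
Put $h:=2^{-j}$ and $\rho:=h^{(\gamma-\kappa)/2}$, so that $h\le\rho\le1$ and $h^\kappa\rho=h^\gamma/\rho=h^{\kappa_1}$. Fix $x$ and $z$. We omit $z$ in $k$, $w$ and $\Phi$, and we set $H_z:=\|W_z\|_{C^\kappa(B(x,C))}+w^p\|u\|_\gamma$ with large constants $C$ and $p$. We are going to show that
\begin{align}
k(x)\,|T_z^\pm S_ju(x)-S_jT_z^\pm u(x)|&\le Ch^{\kappa_1}H_z,\label{com1}\\
|k(x)\delta_zS_ju(x)-S_jW_z(x)|&\le Ch^{\kappa_1}H_z,\label{com2}\\
|V_0S_ju(x)-S_jV_0u(x)|&\le Ch^\gamma\|u\|_\gamma.\label{com3}
\end{align}
Since $A=V_0+\int(k\delta_z+cT_z^+-cT_z^-)\,d\nu$ and $|c|\le k$, the lemma then follows by integration.

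\step{Case 1:} $w\rho^\beta>1$. We have $|T_z^\pm S_ju|\le Ch^{-2}\|u\|_\infty$. By \eqref{taylor}, the same bound holds for $S_jT_z^\pm u$: it suffices to differentiate
\[
S_j(u\circ\Phi^t)(x)=\int\varphi_h(x-\Phi^{-t}y)\det D\Phi^{-t}(y)\,u(y)\,dy
\]
twice in $t$. Moreover, \eqref{interpolation} with $\varsigma=h^{1/\kappa}$ gives
\[
|S_jW_z(x)|\le Ch\|W_z\|_{C^\kappa(B(x,C))}+Ch^{-2/\kappa}\|u\|_\infty.
\]
In the present case, $1/h$ is bounded by a fixed power of $w$. For large $p$, all these terms are therefore at most $ChH_z$. This proves \eqref{com1} and \eqref{com2}.

\step{Case 2:} $w\rho^\beta\le1$. Then $wh^\beta\le h^{\kappa_1}$. If $y,y'\in B(x,C\rho)$ and $|y-y'|\le Ch$, it follows from \ref{A3} that $k(x)\le Ck(y)$ and $|k(y)/k(y')-1|\le Ch^{\kappa_1}$. Consequently,
\begin{equation}\label{oscillation}
k(x)\,|\delta_zu(y)-\delta_zu(y')|\le Ch^\kappa H_z
\end{equation}
for such $y,y'$, and $|k(x)S_j\delta_zu(x)-S_jW_z(x)|\le Ch^{\kappa_1}H_z$. By the latter bound, \eqref{com2} follows from \eqref{com1}. By symmetry, it is enough to prove \eqref{com1} for $T_z^+$. A change of variables gives
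\begin{equation}\label{kernel}
S_ju(\Phi^tx)=\int K_y(t)\,u(\Phi^ty)\,dy,\qquad K_y(t):=\varphi_h(\Phi^tx-\Phi^ty)\det D\Phi^t(y).
\end{equation}
Let $|t|\le1$. By \eqref{flow}, $K_y(t)$ vanishes unless $|y-x|\le Ch$, and $|\partial_t^iK_y(t)|\le Ch^{-d}$ for $i\le2$. Also, $\int K_y(t)\,dy=1$.

For a function $U$ of $t$, write $\nabla U:=(U(s)-U(0))/s$ and $TU:=(\nabla U-U'(0))/s$, understood as limits if $s=0$. We have the product rule
\begin{equation}\label{product}
T(KU)=K(0)\,TU+U(0)\,TK+\nabla K\,\nabla U.
\end{equation}
Both $TK_y$ and $\nabla K_y$ have integral zero in $y$. With $U_y(t):=u(\Phi^ty)-u(\Phi^tx)$, we thus get
\[
T_z^+S_ju(x)-S_jT_z^+u(x)=\int\big(U_y(0)\,TK_y+\nabla K_y\,\nabla U_y\big)\,dy.
\]
For $|y-x|\le Ch$ and $|t|\le1$ we have $|U_y(t)|\le Ch^\gamma\|u\|_\gamma$. Lemma~\ref{differences}(ii) and \eqref{oscillation} show that
\[
k(x)|\nabla U_y|\le C\rho^{-1}h^\gamma\|u\|_\gamma+C\rho h^\kappa H_z\le Ch^{\kappa_1}H_z.
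\]
This proves \eqref{com1}.

\smallskip
Finally, we differentiate \eqref{kernel} for the flow of $V_0$ at $t=0$. The left-hand side of \eqref{com3} then equals $|\int K_y'(0)(u(y)-u(x))\,dy|$, and \eqref{com3} follows.
\end{proof}

\begin{prop}\label{apriori}
For all $u\in C_b^3$ we have $\M_\kappa(u)\le C(\|Au\|_\gamma+\|u\|_\gamma)$.
\end{prop}

\begin{proof}
Let $E:=\|Au\|_\gamma+\|u\|_\gamma$ and $E':=E+\M_\kappa(u)<\infty$. By Lemma~\ref{commutator},
\[
\|A\Delta_ju\|_\infty+\|\Delta_ju\|_\infty+2^{-4j}\|\Delta_ju\|_{C_b^3}\le C2^{-j\kappa_1}E'.
\]
Fix $\kappa_2\in(\kappa,\kappa_1)$. Proposition~\ref{key}, with $\sigma=2^{-4j}$ and $\eps=(\kappa_1-\kappa_2)/4$, gives $\M_0(\Delta_ju)\le C2^{-j\kappa_2}E'$. We also have $\M_0(S_Ju)\le C4^JE$. A second application of Lemma~\ref{commutator} yields
\[
\int\sup_{B(x_0,2)}|\Delta_jW_z|\,d\nu\le C2^{-j\kappa_2}E',\qquad
\int\sup_{B(x_0,2)}|S_JW_z|\,d\nu\le C4^JE+C2^{-J\kappa_2}E'
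\]
for all $x_0$, $j$ and $J$. Now we use
\[
W_z=S_JS_JW_z+\sum_{j\ge J}(S_{j+1}+S_j)\Delta_jW_z,\qquad\|S_jF\|_{C^\kappa(B(x_0,1))}\le C2^{j\kappa}\sup_{B(x_0,2)}|F|.
\]
It follows that $\M_\kappa(u)\le C8^JE+C2^{-J(\kappa_2-\kappa)}(E+\M_\kappa(u))$. We choose $J$ so large that the last occurrence of $\M_\kappa(u)$ can be absorbed.
\end{proof}

\subsection{Proofs of Theorem~\ref{schauder} and Theorem~\ref{domain}}

Let $\M_\kappa^\sigma$ denote the quantity \eqref{norm} for the operator $A^\sigma$.

\begin{lem}\label{resolvent}
Let $0<\kappa<\gamma\le\beta$. There are constants $C$ and $\lambda_0\ge1$, independent of $\sigma$, such that for $\lambda\ge\lambda_0$ and $g\in C_b^\gamma$ the equation $(\lambda-A^\sigma)u=g$ has a solution $u=u^\sigma\in C_b^\gamma$ with
\[
\lambda\|u\|_\gamma+\M_\kappa^\sigma(u)+\sup_{j\ge0}2^{j\kappa}\|A^\sigma S_ju-S_jA^\sigma u\|_\infty\le C\|g\|_\gamma.
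\]
\end{lem}

\begin{proof}
By \eqref{pure} and \eqref{kholder}, $A^\sigma$ is a bounded operator on $C_b^{\gamma'}$ for $\kappa\le\gamma'\le\beta$, and $\M_\kappa^\sigma$ is a continuous seminorm on this space. Let $u\in C_b^\gamma$ and $\gamma'\in(\kappa,\gamma)$. Then $S_iu\to u$ in $C_b^{\gamma'}$. Applying Proposition~\ref{apriori} and Lemma~\ref{commutator} with the exponent $\gamma'$ to $S_iu$, we obtain in the limit
\begin{equation}\label{rough}
\M_\kappa^\sigma(u)+\sup_j2^{j\kappa}\|A^\sigma S_ju-S_jA^\sigma u\|_\infty\le C\big(\|A^\sigma u\|_\gamma+\|u\|_\gamma\big).
\end{equation}
It therefore suffices to show that $\lambda\|u\|_\gamma\le C\|g\|_\gamma$ for $u\in C_b^\gamma$, $g:=(\lambda-A^\sigma)u$ and $\lambda\ge\lambda_0$. Indeed, $\lambda-A^\sigma$ is invertible on $C_b^\gamma$ for very large $\lambda$, and by the method of continuity it is then invertible for all $\lambda\ge\lambda_0$.

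The maximum principle for \eqref{pure} gives $\lambda\|u\|_\infty\le\|g\|_\infty$. For $\eta>0$, choose $x\ne y$ with $u(x)-u(y)\ge([u]_\gamma-\eta)|x-y|^\gamma$. We couple the jumps from $x$ and $y$ at the rate $k_0(z):=k(x,z)\wedge k(y,z)$, which is at least $|c(z)|$. With $s=s^\sigma$, we have $A^\sigma u(x)-A^\sigma u(y)=I_1+I_2$, where
\begin{align*}
I_1&:=\int\sum_\pm\frac{k_0\pm c}{s^2}\Big(u(\Phi_z^{\pm s}x)-u(\Phi_z^{\pm s}y)-u(x)+u(y)\Big)\,d\nu^\sigma,\\
I_2&:=\int\Big(\big(k(x,z)-k_0\big)\delta_z^\sigma u(x)-\big(k(y,z)-k_0\big)\delta_z^\sigma u(y)\Big)\,d\nu^\sigma.
\end{align*}
Put $\phi_z(t):=|\Phi_z^tx-\Phi_z^ty|^\gamma$. The bracket in $I_1$ is at most $[u]_\gamma(\phi_z(\pm s)-\phi_z(0))+\eta|x-y|^\gamma$. By \eqref{flow}, $|\phi_z''|\le C|x-y|^\gamma$ on $[-1,1]$. Moreover,
\[
\phi_z'(0)=\gamma|x-y|^{\gamma-2}(x-y)\cdot(V_z(x)-V_z(y))
\]
is linear in $V_z$. Taylor's formula and \eqref{mean} thus give $I_1\le C([u]_\gamma+\eta\sigma^{-3})|x-y|^\gamma$.

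For $I_2$ we use \eqref{kholder}, and then \eqref{interpolation} for $A^\sigma$ with $\varsigma=(\vartheta/w(z))^{1/\kappa}$, $\vartheta\in(0,1)$. This yields
\[
\frac{|I_2|}{|x-y|^\gamma}\le2\sup_{x'}\int w(z)k(x',z)|\delta_z^\sigma u(x')|\,\nu^\sigma(dz)\le C\vartheta\M_\kappa^\sigma(u)+C_\vartheta\|u\|_\infty.
\]
We insert these bounds into $\lambda(u(x)-u(y))=g(x)-g(y)+I_1+I_2$, let $\eta\to0$, and use \eqref{rough} with $A^\sigma u=\lambda u-g$. For $\lambda\ge1$ the result is
\[
\lambda\|u\|_\gamma\le C_\vartheta\|g\|_\gamma+(C+C\vartheta\lambda)\|u\|_\gamma.
\]
It remains to choose first $\vartheta$ small and then $\lambda_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schauder}]
Let $\lambda\ge\lambda_0$ and $g\in C_b^\gamma$. Put $\sigma_j:=2^{-4j}$ and $v_j:=S_ju^{\sigma_j}\in C_b^\infty$. By Lemma~\ref{resolvent} and Lemma~\ref{bounded}(ii),
\begin{equation}\label{approx}
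\|v_j\|_{C_b^3}\le C2^{3j}\|g\|_\gamma,\qquad\|(\lambda-A)v_j-g\|_\infty\le C2^{-j\kappa}\|g\|_\gamma.
\end{equation}

(i) The operator $A$ maps $C_c^\infty$ into $C_\infty$ and satisfies the positive maximum principle. Let $\chi\in C_c^\infty$ be equal to one near $0$, with $0\le\chi\le1$, and put $\chi_n:=\chi(\cdot/n)$. The product rule \eqref{product} gives
\begin{equation}\label{cutoff}
\|A(\chi_nv)-\chi_nAv\|_\infty\le Cn^{-1}\|v\|_{C_b^1},\qquad v\in C_b^\infty.
\end{equation}
By \eqref{approx} and \eqref{cutoff}, every $g\in C_c^\infty$ lies in the closure of $(\lambda-A)C_c^\infty$. This range is thus dense in $C_\infty$. By the Hille--Yosida--Ray theorem \cite[Theorem 4.2.2]{ethier}, the closure of $(A,C_c^\infty)$ generates a Feller semigroup. Using \eqref{cutoff} and bounded convergence, we find
\begin{equation}\label{dynkin}
v=R_\lambda(\lambda-A)v,\qquad P_tv-v=\int_0^tP_rAv\,dr,\qquad v\in C_b^\infty.
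\end{equation}
The choice $v=1$ shows that the semigroup is conservative. The associated process solves the martingale problem. Since $C_c^\infty$ is a core, the solution is unique, cf.\ \cite[Theorem 4.4.1]{ethier}.

(ii) By \eqref{approx} and \eqref{dynkin}, $v_j\to f=R_\lambda g$ uniformly. The functions $u^{\sigma_j}$ are bounded in $C_b^\gamma$, so they also converge uniformly to $f$, and $\lambda\|f\|_\gamma\le C\|g\|_\gamma$. For every $z\in Z$ we have $\delta_z^{\sigma_j}u^{\sigma_j}\to\delta_zf$ in the sense of distributions, as we see by moving the difference operator onto a test function. On a unit ball $B$, the function $k(\cdot,z)$ is bounded away from zero. The Arzel\`a--Ascoli theorem therefore gives
\[
\|k(\cdot,z)\delta_zf\|_{C^\kappa(B)}\le\liminf_{j\to\infty}\|k(\cdot,z)\delta_z^{\sigma_j}u^{\sigma_j}\|_{C^\kappa(B)}.
\]
By Fatou's lemma, $\M_\kappa(f)\le C\|g\|_\gamma$.

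Next, put $d_j:=v_{j+1}-v_j$. From \eqref{approx} and \eqref{dynkin} we get $\|d_j\|_\infty+\|Ad_j\|_\infty\le C2^{-j\kappa}\|g\|_\gamma$. Proposition~\ref{key}, with $\sigma=2^{-4j}$ and $\eps=\kappa/8$, shows that
\begin{equation}\label{cauchy}
\M_0(d_j)\le C2^{-j\kappa/2}\|g\|_\gamma.
\end{equation}
Hence $\delta_zv_j$ converges locally uniformly for almost every $z$, necessarily to $\delta_zf$, and $\int k\delta_zv_j\,d\nu\to\int k\delta_zf\,d\nu$ uniformly. If $c=0$, it follows that $V_0v_j$ converges uniformly, and $V_0f=\lambda f-g-\int k\delta_zf\,d\nu$. This gives the remaining assertions.

(iii) By \eqref{favard}, we may apply (ii) with $\lambda=\lambda_0$ and $g=\lambda_0f-A_ef$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domain}]
If (a) holds, the embedding $F_1\subseteq C_b^{\theta'}$ is continuous by the closed graph theorem. By \eqref{dynkin}, $\|v\|_{F_1}\le\|v\|_\infty+\|Av\|_\infty$ for $v\in C_b^\infty$, and (b) follows.

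Now assume (b); from here on, constants may depend on those in (b). Fix $\theta_0\in(0,\theta\wedge\beta)$ and $\eps\in(0,1)$. Put $\gamma:=\eps\theta_0/8$ and $\kappa:=\gamma/2$, and let $\lambda:=\lambda_0$ be the corresponding constant from Lemma~\ref{resolvent}.

\step{Step 1:} Let $\kappa':=\beta\kappa/8$. For all $g\in C_b^\gamma$ and $\vartheta>0$ there is $v\in C_b^\infty$ such that
\begin{equation}\label{good}
\|(\lambda-A)v-g\|_\infty\le\vartheta,\qquad\M_{\kappa'}(v)+\|Av\|_\infty+\|v\|_{\theta_0}\le C\|g\|_\gamma.
\end{equation}

\emph{Indeed:} We use the functions $v_j$ and $d_j$ from the previous proof. Interpolation of H\"older norms and H\"older's inequality give $\M_{\kappa'}\le C\M_0^{1-\kappa/8}\M_\beta^{\kappa/8}$. By \eqref{cauchy} and $\M_\beta(d_j)\le C2^{3j}\|g\|_\gamma$, we obtain $\M_{\kappa'}(d_j)\le C2^{-j\kappa/16}\|g\|_\gamma$. Thus $\sup_j\M_{\kappa'}(v_j)\le C\|g\|_\gamma$. In view of \eqref{approx} and (b), we can take $v=v_j$ for large $j$.

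\step{Step 2:} For every bounded Borel function $g$ and every $J\ge0$,
\begin{equation}\label{decay}
\|R_\lambda g-R_\lambda S_Jg\|_\infty\le C2^{-J\theta_0/8}\|g\|_\infty.
\end{equation}

\emph{Indeed:} At each point, $R_\lambda g-R_\lambda S_Jg$ is the integral of $g$ against a finite signed measure. We may therefore assume that $g$ is continuous and $\|g\|_\infty\le1$. Fix $j$, put $i:=\lfloor j/2\rfloor$, and note that
\[
\|\Delta_jg\|_\gamma\le C2^{j\gamma},\qquad\|S_i\Delta_jg\|_\infty\le C2^{i-j}.
\]
Choose $v$ as in \eqref{good} for $\Delta_jg$ and $\vartheta=2^{-j}$. By \eqref{dynkin} and Lemma~\ref{commutator} with the exponents $\kappa'<\theta_0$,
\[
\|S_iv\|_\infty\le\|(\lambda-A)S_iv\|_\infty\le C2^{i-j}+2^{-j}+C2^{j\gamma-i\theta_0/2}.
\]
Moreover, $\|v-S_iv\|_\infty\le C2^{j\gamma-i\theta_0}$ and $\|R_\lambda\Delta_jg-v\|_\infty\le2^{-j}$. As $\gamma\le\theta_0/8$, we conclude that $\|R_\lambda\Delta_jg\|_\infty\le C2^{-j\theta_0/8}$. Summation over $j\ge J$ proves \eqref{decay}.

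\step{Conclusion of the proof:} Let $\|f\|_{F_1}=1$ and $g:=\lambda f-A_ef$, so that $f=R_\lambda g$. Given $t\in(0,1)$, let $J\ge0$ be minimal such that the right-hand side of \eqref{decay} is at most $t/2$. Then $\|S_Jg\|_\gamma\le C2^{J\gamma}\le Ct^{-\eps}$. The function $v$ from \eqref{good} for $S_Jg$ and $\vartheta=t/2$ satisfies \eqref{split}. Finally, for $t=|x-y|<1$ and $\theta'<\theta$, \eqref{split} and (b) give
\[
|f(x)-f(y)|\le2t+\|v\|_{\theta'}\,t^{\theta'}\le C|x-y|^{\theta'-\eps}.
\]
Since $\theta'$ and $\eps$ are arbitrary, (a) follows.
\end{proof}

\appendix

\section{A nilpotent group of jets}\label{jets}

Fix $N\in\N$ and a formal variable $\ft$. Let $G$ be the set of all expressions
\[
g(x)=x+\sum_{i=1}^N\ft^ig_i(x),
\]
where $g_i:\R^d\to\R^d$ is a polynomial map of degree at most $1+i(N-1)$. We define the product by $gh:=h\circ g$ modulo $\ft^{N+1}$. The \emph{coefficients} of $g$ are those of $g_1,\dots,g_N$, and $\|g\|$ is the largest of their absolute values. The norm $\|p\|$ of a polynomial map is defined in the same way. For $\rho\in(0,1]$, we denote by $g^\rho:\R^d\to\R^d$ the map obtained by substituting $\ft=\rho$. If $p$ has degree at most $N$, we put $h_p(x):=x+\ft p(x)$.

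\begin{lem}\label{jet-lemma}
The following statements hold with $C=C(d,N)$.
\begin{enumerate}
\item $G$ is a nilpotent group of class at most $N$.
\item The map $p\mapsto gh_p-g$ is linear. If $\|g\|\le1$, its norm is at most $C$.
\item If $\|g\|,\|p\|,|x|\le1$, then $|(gh_p)^\rho(x)-g^\rho(x)-\rho\,p(g^\rho(x))|\le C\rho^{N+1}$.
\item Let $M\in\N$, and let $\Sigma$ be the set of all $h_p$ such that $\|p\|\le1$ and $p$ has coefficients in $M^{-1}\mathbb Z$. Then $\#\Sigma^m\le(2mM)^C$ for all $m\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
When $g$ is substituted into a monomial, each factor $\ft^i$ raises the degree by at most $i(N-1)$. Hence $G$ is closed under the product, which is associative. If $g\equiv x$ modulo $\ft^i$ and $h\in G$, then
\[
gh\equiv hg\equiv h+\ft^ig_i\quad\text{modulo }\ft^{i+1}.
\]
Every element can therefore be inverted by removing its terms one order at a time. The same formula shows that the subgroups $\{g\equiv x\text{ modulo }\ft^i\}$ form a central series. This proves (i).

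Parts (ii) and (iii) follow from $gh_p\equiv g+\ft\,p\circ g$ modulo $\ft^{N+1}$. Each coefficient of order $\ft^i$ in $\ft\,p\circ g$ is a sum of at most $C$ products. Every product consists of one coefficient of $p$ and of coefficients of $g_{i_1},\dots,g_{i_l}$ with $i_1+\dots+i_l=i-1$. By induction on $i$, the coefficients of $g_i$ for $g\in\Sigma^m$ lie in $M^{-i}\mathbb Z$ and are bounded by $Cm^i$. This gives (iv).
\end{proof}

\section{Inequalities for second differences}

For a continuous function $U:\R\to\R$ and $s>0$, put
\[
\delta_sU(t):=\frac{U(t+s)+U(t-s)-2U(t)}{s^2},\qquad\nabla_sU:=\frac{U(s)-U(0)}s.
\]
For $s=0$ we assume that $U\in C^2$, and we set $\delta_0U:=U''$ and $\nabla_0U:=U'(0)$.

\begin{lem}\label{differences}
Let $s\in[0,1]$, $\rho\in(0,1]$, $h>0$ and $m_0:=\sup_{[-1,1]}|U|$. Then
\begin{enumerate}
\item $\min_{|t|\le\rho}|\delta_sU(t)|\le16\rho^{-2}m_0$,
\item $|\nabla_sU|\le4\rho^{-1}m_0+\rho\sup_{|t|\le\rho}|\delta_sU(t)|$,
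\item $h^2|\delta_hU(0)|\le\frac8h\int_{h/2}^{3h}r^2\sup_{|t|\le2h}|\delta_rU(t)|\,dr$.
\end{enumerate}
\end{lem}

\begin{proof}
For $s\ge\rho$, parts (i) and (ii) are obvious. For $0<s<\rho$, choose $m\in\N$ with $ms\in[\rho/2,\rho]$. Telescoping gives
\[
\delta_{ms}U(0)=\sum_{|l|<m}\frac{m-|l|}{m^2}\,\delta_sU(ls),\qquad\nabla_{ms}U-\nabla_sU=s\sum_{l=1}^{m-1}\frac{m-l}m\,\delta_sU(ls).
\]
The first sum is a convex combination, so (i) follows from the intermediate value theorem. The second identity implies (ii). For $s=0$ we use Taylor's formula with step $\rho$ instead.

For (iii), put $C_r(t):=r^2\delta_rU(t)$. Expanding both sides shows that
\[
C_h(0)=C_{y+h}(y)-C_y(y)-C_{y+h/2}(y+\tfrac h2)+C_{y-h/2}(y+\tfrac h2).
\]
We average this identity over $y\in[h,\frac32h]$.
\end{proof}

\end{document}
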